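# Cofree combinatorial twisted bialgebras and the terminal combinatorial double bialgebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Foissy proved that a species $\mathbf{Exch}$ is terminal among combinatorial twisted bialgebras with a $\{0,1\}$-valued character. We extend this theorem to arbitrary characters, and then to non-degenerate double bialgebras, where a terminal object was known only in the cocommutative case. We deduce that quasi-cocommutativity, known to be necessary for a non-degenerate double structure, is also sufficient up to embedding. We also determine $|\mathbf{Exch}[n]|$ asymptotically and the growth rate of the number of polynomial invariants.

## 1. Introduction

Fix a field $\mathbb K$ of characteristic zero. A *combinatorial twisted bialgebra* (CTB) [F] is a connected bialgebra in linear species with a basis species $B$. Products of basis elements must be basis elements, and each $\Delta_{S,T}(b)$ must be $0$ or a tensor of two basis elements. Morphisms send basis elements to basis elements or to $0$. A *combinatorial twisted double bialgebra* (CTDB) has in addition a contraction–restriction coproduct $\delta$. The remaining definitions are in §2.

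A set $I$ of compositions (ordered partitions) of $X$ satisfies the *exchange condition* if $(F,G),(F',G')\in I$, with $F,F'$ compositions of the same subset, implies $(F',G)\in I$. The nonempty such sets form $\mathbf{Exch}[X]$.

### Previous results

**Terminal objects.** In the linear setting, these were found by Aguiar–Bergeron–Sottile [ABS], by Aguiar–Mahajan [AM], and, for graded double bialgebras, by Foissy [F2]. They are not combinatorial in the above sense. White [W] introduced the exchange condition and found the terminal CTB with a *convex* character. Foissy [F, Theorem 3.2.9] proved that $\mathbf{Exch}$ is terminal for all $\{0,1\}$-valued characters.

**Double structures.** Building sets (connectedness systems) are terminal among non-degenerate *cocommutative* CTDBs [F, Theorem 7.2.8]. Without cocommutativity, Foissy constructs recursively a CTDB $\mathbf{Exch}_+^{\rm double}$ and shows that it is not terminal [F, Theorem 4.3.5, Example 4.3.2].

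He also proves that non-degenerate CTDBs are quasi-cocommutative [F, Proposition 4.2.2]. On a quasi-cocommutative CTB he defines a map that is a coaction only under further hypotheses [F, Proposition 4.3.9]. Cointeractions for particular classes of objects appear in [C, CF, FM].

**Counting.** The paper [F] computes $|\mathbf{Exch}[n]|$ for $n\le3$ and leaves $n\ge4$ open. It shows that finitely many polynomial invariants arise from $\{0,1\}$-valued characters in each degree.

### New results

A *combinatorial monoid* is a species $A$ with $A[\emptyset]=\{1\}$ and a natural, associative, unital product $A[X]\times A[Y]\to A[X\sqcup Y]\cup\{0\}$. Morphisms may take the value $0$.

**Theorem A.** For every combinatorial monoid $A$, the category of CTBs $B$ equipped with a monoid morphism $B\to A$ has a terminal object $\mathbf{Exch}(A)$, described in §3.

If each $A[X]$ is a point and no product vanishes, this is Foissy's theorem. Taking $A[X]=\mathbb K^\times$ for $X\neq\emptyset$ covers all characters.

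Our main result is the double version. Let $\mathbf{Sh}$ be the species $\mathbf{Exch}$ with the deconcatenation coproduct and the *shuffle* product, in place of the quasi-shuffle product. Call $I\in\mathbf{Sh}[X]$ *connected* if it contains the one-block composition $(X)$. The *minors* of $I$ are the tensor factors of its nonzero iterated coproducts, including $I$ itself.

Let $\mathbf D[X]$ consist of the $I\in\mathbf{Sh}[X]$ such that:

- **(S1)** every minor of $I$ is a shuffle product of connected elements;
- **(S2)** every member of $I$ is refined by a member of $I$ with singleton blocks;
- **(S3)** any two connected minors of $I$ with the same ground set are equal.

**Theorem B.**

1. $\mathbf D$ is the terminal non-degenerate CTDB.
2. More generally, let $A$ be a commutative combinatorial monoid. The category of non-degenerate CTDBs equipped with a monoid morphism to $A$ has a terminal object $\mathbf D(A)$, a labelled version of $\mathbf D$ described in §6.
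3. An arbitrary CTDB has a morphism to $\mathbf D$ if and only if it is regular, and the morphism is then unique.

**Theorem C.** For a CTB $B$ the following are equivalent:

1. $B$ is quasi-cocommutative;
2. some non-degenerate CTDB coacts on $B$;
3. $\mathbf D$ coacts on $B$ in exactly one way.

If $B$ is non-degenerate, they are also equivalent to:

4. $B$ is isomorphic to a sub-CTB of a non-degenerate CTDB.

For $I\in\mathbf{Exch}[n]$, put $\Phi(I)=\sum_k a_k(I)\binom Tk$, where $a_k(I)$ counts the members of $I$ with $k$ blocks. Let $\mathbf{Exch}_+$ and $\mathbf{Exch}_-$ consist of the $I$ closed under refinement and under coarsening, respectively.

By [F, Chapter 3], $\mathcal P(n)=\Phi(\mathbf{Exch}[n])$ is the set of nonzero polynomial invariants of degree-$n$ elements, over all CTBs and all $\{0,1\}$-valued characters. The subsets $\mathcal P_\pm(n)=\Phi(\mathbf{Exch}_\pm[n])$ are the nonzero values of the two canonical invariants $\phi_\pm$. These generalize chromatic and Ehrhart polynomials.

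**Theorem D.**

1. $|\mathbf{Exch}[4]|=2^{21}\,50^6-1$, and as $n\to\infty$,
$$|\mathbf{Exch}[n]|\sim 2^{3^n-2^n}\prod_{1\le k\le n/2}\bigl(1-2^{1-2^k}\bigr)^{2\binom nk}.$$
2. $\log_2|\mathbf D[n]|=2^{n+O(\log n)}$.
3. Each of $\ln|\mathcal P(n)|$, $\ln|\mathcal P_+(n)|$ and $\ln|\mathcal P_-(n)|$ equals $n^2\ln n-\Theta(n^2)$.

The idea behind Theorems B and C is to record the ways of cutting an object into *indecomposable* pieces. Unlike the decompositions into discrete pieces used for $\mathbf{Exch}_+$, these always retain the information needed for contraction.

## 2. Definitions

**Compositions and partitions.** A composition $F=(F_1,\dots,F_k)$ *passes through* the sets $F_1\cup\dots\cup F_i$, $0\le i\le k$. A composition $G$ *refines* $F$ if it passes through all these sets. We call $F$ *linear* if its blocks are singletons. Its *support* $\operatorname{supp}F$ is its set of blocks.

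For partitions, $\pi\le\rho$ means that $\pi$ is finer than $\rho$. We write $\pi_R$ for the set of blocks of $\pi$ contained in $R$. A partition is itself a finite set, and the partition $\hat0=\hat0_X$ into singletons is identified with $X$. Subsets, compositions and partitions built from unions of blocks of $\pi$ are also regarded as subsets, compositions and partitions of the set $\pi$.

**Minors.** In a CTB, write $\Delta_F$ for the iterated coproduct. For $b_i\in B[F_i]$ and any permutation $\tau$, the bialgebra axiom gives
$$\Delta_F(b_{\tau(1)}\cdots b_{\tau(k)})=b_1\otimes\dots\otimes b_k.\tag{1}$$
A *minor* of $b$ is a factor of a nonzero $\Delta_F(b)$. Minors of minors are minors. Every minor of $ab$ is a minor of $a$, a minor of $b$, or a product of one of each.

An element $b\ne1$ is *indecomposable* if it is not a product of two non-units. An element is *discrete* if it is a product of elements of degree one. It is *non-degenerate* if $\Delta_F(b)\ne0$ for some linear $F$. A CTB is non-degenerate if all its elements are.

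**Skeleta.** Define
$$\operatorname{sk}(b)=\{F:\Delta_F(b)\text{ is a nonzero tensor of indecomposables}\},\qquad E(b)=\{\operatorname{supp}F:F\in\operatorname{sk}(b)\}.$$
By (1), $\operatorname{sk}(b)\neq\emptyset$.

The CTB is *quasi-cocommutative* if, for $F\in\operatorname{sk}(b)$, the product $b_1\cdots b_k$ of the factors of $\Delta_F(b)$ depends only on $b$ and $\pi=\operatorname{supp}F$. This product is denoted $b|\pi$. By (1), the condition implies commutativity and is equivalent to [F, Definition 4.2.1].

**Double structures and coactions.** Let $B,C$ be CTBs and let $\eta$ be a character of $C$. For partitions $\pi$ of $X$, consider natural maps
$$\delta_\pi:C[X]\to C[\pi]\otimes C[X],\qquad \xi_\pi:B[X]\to C[\pi]\otimes B[X],$$
whose values are $0$ or tensors of basis elements. The axioms are as follows.

- **(C1)** $(\mathrm{id}\otimes\xi_\pi)\xi_\rho$ equals $(\delta_\rho\otimes\mathrm{id})\xi_\pi$ if $\pi\le\rho$, and $0$ otherwise.
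- **(C2)** $\sum_\pi(\eta\otimes\mathrm{id})\xi_\pi=\mathrm{id}$.
- **(C3)** $\xi_\emptyset(1)=1\otimes1$. For $a\in B[X]$ and $b\in B[Y]$, $\xi_\pi(ab)$ equals $\xi_{\pi_X}(a)\xi_{\pi_Y}(b)$ if $\pi=\pi_X\sqcup\pi_Y$, and $0$ otherwise.
- **(C4)** Let $\pi\le\operatorname{supp}F$. If $\Delta_F(b)=\bigotimes b_i\neq0$ and $\xi_{\pi_{F_i}}(b_i)=c_i\otimes d_i\ne0$ for all $i$, then
$$(\Delta_F\otimes\mathrm{id})\xi_\pi(b)=c_1\otimes\dots\otimes c_k\otimes d_1\cdots d_k.$$
Otherwise the left side is $0$. The two-block case implies the general case by iteration.
- **(C5)** $(\mathrm{id}\otimes\eta)\delta_\pi$ equals $\mathrm{id}$ if $\pi=\hat0$, and $0$ otherwise.

We call $C$ a *CTDB* if (C1)–(C5) hold with $B=C$ and $\xi=\delta$ [F, Definitions 1.3.1, 4.1.1]. A *coaction* of a CTDB $C$ on $B$ is a family $\xi$ satisfying (C1)–(C4).

Morphisms of CTDBs preserve both $\delta$ and $\eta$, as in the proof of [F, Theorem 4.3.5]. A CTDB is *regular* if $\eta$ is the indicator function of the discrete elements.

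## 3. Proof of Theorem A

A *word of shape* $F$ is a sequence $a_1|\cdots|a_k$ with $a_i\in A[F_i]$. Let $W$ be the linear species spanned by words, with deconcatenation as coproduct. The product of a word $u$ on $X$ and a word $v$ on $Y$ is the quasi-shuffle
$$\sum_F u_1v_1|\cdots|u_kv_k.$$
Here $F$ runs over the compositions of $X\sqcup Y$ that induce the shapes of $u$ and $v$. The symbol $u_i$ denotes the letter of $u$ on $F_i\cap X$, or $1$ if this set is empty, and likewise for $v_i$. A word containing $0$ is zero.

Let $\varepsilon:W\to\mathbb KA$ fix the words of length at most one and kill the others. We use the linear cofreeness theorem [AM, §11.4]:

> $W$ is a twisted bialgebra and $\varepsilon$ is multiplicative. If $H$ is a connected twisted bialgebra and $f:H\to\mathbb KA$ is a morphism of twisted algebras, then $\hat f(h)=\sum_F f^{\otimes k}\Delta_F(h)$ is the unique bialgebra morphism $H\to W$ with $\varepsilon\hat f=f$.

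Call $x\in W[X]$ *thin* if it is a nonempty sum of words of pairwise distinct shapes, each with coefficient $1$. Define
$$\mathbf{Exch}(A)[X]=\{x\in W[X]\text{ thin}:\ \text{every }\Delta_{S,T}(x)\text{ has tensor rank}\le1\}.$$
In the basis of words, $\Delta_{S,T}(x)$ is a $0/1$ matrix. If it has rank one, it equals $y\otimes z$ for unique thin $y,z$. Thus the rank condition is the exchange condition for the words occurring in $x$.

*Products.* A product of thin elements is thin. Indeed, each $F$ determines the two induced shapes, and concatenations never vanish. Multiplicativity of $\Delta$ then shows that $\mathbf{Exch}(A)$ is closed under products.

*Coproducts.* Let $x\in\mathbf{Exch}(A)$, let $\Delta_{S,T}(x)=y\otimes z$ with $y,z$ thin, and let $S=S_1\sqcup S_2$. Then
$$\Delta_{S_1,S_2}(y)\otimes z=(\mathrm{id}\otimes\Delta_{S_2,T})\Delta_{S_1,S_2\cup T}(x).$$
The right side has rank at most one across its first tensor sign. Hence $y\in\mathbf{Exch}(A)$, and symmetrically $z\in\mathbf{Exch}(A)$.

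A tensor of thin elements determines its factors. So the bialgebra identities of $W$ make $\mathbf{Exch}(A)$ a CTB, and $\varepsilon$ restricts to a monoid morphism to $A$.

*Universality.* Let $f:B\to A$ be a monoid morphism. Each $\hat f(b)$ is zero or thin, and $\Delta_{S,T}\hat f(b)=(\hat f\otimes\hat f)\Delta_{S,T}(b)$ has rank at most one. So $\hat f$ is a CTB morphism $B\to\mathbf{Exch}(A)$ lifting $f$. Any other lift extends linearly to a bialgebra morphism $\mathbb KB\to W$, and therefore equals $\hat f$. ∎

Now let $Z$ be the monoid with one element on each set, in which every product of two non-units is zero. Then $\mathbf{Exch}(Z)=\mathbf{Sh}$. Every CTB has a monoid morphism to $Z$ that is nonzero exactly on $1$ and on the indecomposables. Its lift is $\operatorname{sk}$, which gives the following.

**Lemma 1.** The map $\operatorname{sk}:B\to\mathbf{Sh}$ is a nowhere vanishing CTB morphism. It is the only CTB morphism under which the elements with connected image are exactly the indecomposables.

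## 4. Quotients of skeleta

**Lemma 2.** $\mathbf D$ is a non-degenerate quasi-cocommutative sub-CTB of $\mathbf{Sh}$, and $\operatorname{sk}(I)=I$ for $I\in\mathbf D$.

*Proof.* Minors inherit (S1) and (S3). For (S2), extend a member of the minor to a member of $I$, refine it to a linear member, and cut again.

Products inherit (S1). They inherit (S2) by refining blockwise. They inherit (S3) because a connected minor of $IJ$ is a minor of $I$ or of $J$. So $\mathbf D$ is a sub-CTB, and it is non-degenerate by (S2).

A product of two non-units is not connected. Conversely, by (S1), a non-connected $I\neq1$ is a product of several connected elements. These are minors of $I$ by (1), so they lie in $\mathbf D$. Lemma 1 now gives $\operatorname{sk}(I)=I$, and (S3) gives quasi-cocommutativity. ∎

For a set $I$ of compositions of $X$ and a partition $\pi$ of $X$, define
$$I/\pi=\{F\in I:\ F\text{ is refined by some }G\in I\text{ with }\operatorname{supp}G=\pi\}.$$
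We regard $I/\pi$ as a set of compositions of $\pi$. Note that $\operatorname{sk}(b)/\pi\ne\emptyset$ exactly when $\pi\in E(b)$.

**Lemma 3.** Let $B$ be a quasi-cocommutative CTB, possibly degenerate.

**(a)** $E(ab)=\{\pi\sqcup\pi':\pi\in E(a),\ \pi'\in E(b)\}$. For such $\pi,\pi'$,
$$(ab)|(\pi\sqcup\pi')=(a|\pi)(b|\pi'),\qquad \operatorname{sk}(ab)/(\pi\sqcup\pi')=(\operatorname{sk}(a)/\pi)\,(\operatorname{sk}(b)/\pi').$$

**(b)** Let $\pi\le\operatorname{supp}F$. If $\Delta_F(b)=0$, no member of $\operatorname{sk}(b)/\pi$ refines $F$. If $\Delta_F(b)=\bigotimes b_i\neq0$, the members refining $F$ are exactly the concatenations of members of the sets $\operatorname{sk}(b_i)/\pi_{F_i}$. If there are any, then $b|\pi=\prod_i (b_i|\pi_{F_i})$.

**(c)** For $\pi\in E(b)$, the set $\operatorname{sk}(b)/\pi$ lies in $\mathbf D[\pi]$. It is connected if and only if $b$ is indecomposable.

**(d)** For $\pi\le\rho$,
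$$\pi\in E(b)\text{ and }\rho\in E(\operatorname{sk}(b)/\pi)\iff\rho\in E(b)\text{ and }\pi\in E(b|\rho).$$
When these conditions hold,
$$(\operatorname{sk}(b)/\pi)/\rho=\operatorname{sk}(b)/\rho,\qquad(\operatorname{sk}(b)/\pi)|\rho=\operatorname{sk}(b|\rho)/\pi,\qquad(b|\rho)|\pi=b|\pi.$$

*Proof.* (a) By Lemma 1, $\operatorname{sk}(ab)$ consists of the shuffles of members of $\operatorname{sk}(a)$ and $\operatorname{sk}(b)$. This gives the first two assertions.

If one shuffle refines another, the same holds for their restrictions to the two ground sets. Conversely, refinements of $F'$ and $F''$ induce, block by block, a refinement of any shuffle of $F'$ and $F''$. This gives the last assertion.

(b) If $\Delta_F(b)=0$, then $\Delta_G(b)=0$ for every refinement $G$ of $F$. Otherwise, by coassociativity, the members of $\operatorname{sk}(b)$ refining $F$ are the concatenations of members of the $\operatorname{sk}(b_i)$, with the same tensor factors. Apply this both to a member of $\operatorname{sk}(b)/\pi$ and to its refinement of support $\pi$.

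(c) Put $J=\operatorname{sk}(b)/\pi$. The one-block composition lies in $J$ exactly when it lies in $\operatorname{sk}(b)$, which proves the last assertion.

By (b), $J$ satisfies the exchange condition, and its nonzero coproducts are
$$\Delta_F(J)=\bigotimes_i\operatorname{sk}(b_i)/\pi_{F_i}.\tag{2}$$
Factoring each $b_i$ into indecomposables and using (a) proves (S1). Property (S2) holds because a member of $\operatorname{sk}(b)$ of support $\pi$ is a linear member of $J$. By (2), every minor of $J$ likewise has a linear member.

If $F\in J$ has support $\rho$, then (2) and (a) show that
$$\text{the product of the factors of }\Delta_F(J)\text{ is }\operatorname{sk}(b|\rho)/\pi.\tag{3}$$
Now take two connected minors of $J$ with ground set $R$. In the compositions producing them, replace each other block by a linear member of the corresponding minor. We obtain two members of $J$ with the same support, namely $R$ together with singletons. Their factors on $R$ are the two given minors. By (3) and (1), these factors are equal. This proves (S3).

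(d) Let $F\in\operatorname{sk}(b)$ have support $\rho$ and factors $b_i$. By (b), $F\in\operatorname{sk}(b)/\pi$ if and only if $\pi_{F_i}\in E(b_i)$ for all $i$. By (a), this means $\pi\in E(b|\rho)$, which proves the equivalence.

This condition depends only on $\rho$. So when it holds, $\operatorname{sk}(b)/\pi$ contains every member of $\operatorname{sk}(b)$ of support $\rho$. It therefore contains every member of $\operatorname{sk}(b)$ refined by one of them. This gives the first identity. The second is (3). Both sides of the third equal $\prod_i(b_i|\pi_{F_i})$, by (a) and (b). ∎

**Lemma 4.** Let $B$ be non-degenerate and quasi-cocommutative. Then $\operatorname{sk}(B)\subseteq\mathbf D$. Moreover, each $b$ has at most one indecomposable minor with a given ground set $R$. We denote it by $b_R$.

*Proof.* By non-degeneracy, every member of $\operatorname{sk}(b)$ has a linear refinement in $\operatorname{sk}(b)$. Hence $\operatorname{sk}(b)=\operatorname{sk}(b)/\hat0\in\mathbf D$.

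Given two indecomposable minors on $R$, refine all the other blocks into singletons, keeping the coproducts nonzero. This gives two members of $\operatorname{sk}(b)$ with the same support. Quasi-cocommutativity and (1) show that the minors coincide. ∎

## 5. Existence and rigidity of coactions

Let $B$ be quasi-cocommutative. Let $\kappa(b)$ be the partition underlying a factorization of $b$ into indecomposables. By Lemma 3(a), $\kappa(b)$ is the largest element of $E(b)$. Clearly $b|\kappa(b)=b$ and $\kappa(b|\pi)=\pi$, and $b$ is discrete exactly when $\kappa(b)=\hat0$.

**Proposition 5.** For a quasi-cocommutative CTB $B$, put
$$\xi_\pi(b)=\begin{cases}\operatorname{sk}(b)/\pi\otimes b|\pi&\text{if }\pi\in E(b),\\0&\text{otherwise.}\end{cases}$$
For $B=\mathbf D$, this defines a CTDB structure whose counit $\eta$ is the indicator of the discrete elements. For every $B$, it is a coaction of this CTDB.

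*Proof.* The maps are well defined by Lemma 3(c). Lemma 3(a) gives (C3) and shows that $\eta$ is a character. Lemma 3(b) gives (C4). Lemma 3(d) gives (C1) for $\pi\le\rho$. The other case of (C1) holds because $\pi\in E(b|\rho)$ implies $\pi\le\kappa(b|\rho)=\rho$.

For $\pi\in E(b)$, Lemma 3(d) gives $\kappa(b)\in E(\operatorname{sk}(b)/\pi)\subseteq E(b)$. So $\kappa(\operatorname{sk}(b)/\pi)=\kappa(b)$, and $\operatorname{sk}(b)/\pi$ is discrete exactly when $\pi=\kappa(b)$. This proves (C2).

Finally, for $I\in\mathbf D$, the element $I|\pi$ is discrete exactly when $\pi=\hat0$, and $I/\hat0=I$ by (S2). This proves (C5). ∎

Conversely, every coaction has this form after applying $\operatorname{sk}$ to the left factor. Steps 1–3 below extend the argument of [F, Lemma 4.2.3].

**Proposition 6.** Let $\xi$ be a coaction of a non-degenerate CTDB $C$ on a CTB $B$. Then $B$ is quasi-cocommutative, and $\xi_\pi(b)\ne0$ exactly when $\pi\in E(b)$. In that case
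$$\xi_\pi(b)=c\otimes b|\pi\qquad\text{with}\qquad\operatorname{sk}(c)=\operatorname{sk}(b)/\pi.$$
Moreover, $C$ is regular.

*Proof.* Let $b\in B[X]$ with $X\neq\emptyset$.

*Step 1.* Suppose $\xi_\pi(b)=c\otimes d\neq0$. Since $c$ is non-degenerate, $\Delta_F(c)\ne0$ for some $F$ of support $\pi$. By (C4), $\Delta_F(b)=\bigotimes b_i\ne0$, each $\xi_{\{F_i\}}(b_i)$ is nonzero, and $d$ is a product of $|\pi|$ non-units.

*Step 2.* If $b$ is decomposable, then $\xi_{\{X\}}(b)=0$ by (C3). If $b$ is indecomposable, (C2) provides some $\pi$ with $\xi_\pi(b)=c\otimes b\ne0$, and Step 1 forces $\pi=\{X\}$. So $\xi_{\{X\}}(b)\ne0$ exactly when $b$ is indecomposable, and its right factor is then $b$.

*Step 3.* By Step 2, the composition $F$ of Step 1 lies in $\operatorname{sk}(b)$, so $\pi\in E(b)$. Conversely, let $F\in\operatorname{sk}(b)$ have support $\pi$ and factors $b_i$. By (C4) and Step 2, $\xi_\pi(b)$ is nonzero with right factor $b_1\cdots b_k$. This product therefore depends only on $\pi$, so $B$ is quasi-cocommutative.

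*Step 4.* Let $\xi_\pi(b)=c\otimes b|\pi\neq0$. By (C1),
$$\delta_{\{X\}}(c)\otimes b|\pi=(\mathrm{id}\otimes\xi_\pi)\xi_{\{X\}}(b).$$
Applying Step 2 to both $\xi$ and $\delta$ shows that $c$ is indecomposable if and only if $b$ is.

*Step 5.* By (C4) and Steps 3 and 4, a composition $F$ of $\pi$ lies in $\operatorname{sk}(c)$ exactly when $\Delta_F(b)=\bigotimes b_i\neq0$, every $b_i$ is indecomposable, and $\pi_{F_i}\in E(b_i)$ for all $i$. By Lemma 3(b), this says that $F\in\operatorname{sk}(b)/\pi$.

Finally, take $\xi=\delta$. The right factor of $\delta_{\kappa(b)}(b)$ is $b$. So (C5) gives $\eta(b)=1$ if $\kappa(b)=\hat0$, and $\eta(b)=0$ otherwise. ∎

## 6. Proofs of Theorems B and C

### The construction of $\mathbf D(A)$

For $I\in\mathbf D[X]$, let
$$P(I)=\bigcup_R E(I_R),$$
where $R$ runs over the ground sets of the connected minors of $I$. The elements of $P(I)$ are partitions of subsets of $X$.

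We have $P(IJ)=P(I)\sqcup P(J)$. Also $P(J)\subseteq P(I)$ if $J$ is a minor of $I$ or $J=I|\pi$. By (2) and Lemma 3(c), a connected minor of $I/\pi$ has the form $I_R/\pi_R$. Since $E(I_R/\pi_R)\subseteq E(I_R)$, we get $P(I/\pi)\subseteq P(I)$, under the identifications of §2.

Let $A$ be a commutative combinatorial monoid. Define $\mathbf D(A)[X]$ as the set of pairs $(I,\lambda)$, where $I\in\mathbf D[X]$ and $\lambda$ assigns to each $\sigma\in P(I)$ an arbitrary label
$$\lambda(\sigma)\in A[\sigma]\cup\{0\}.$$
The structure maps act on $I$ as in $\mathbf D$. A product carries the union of the two labellings. Each tensor factor of $\Delta_{S,T}$ or $\delta_\pi$ carries the restriction of $\lambda$. The counit is $\eta(I,\lambda)=\eta(I)$.

In each CTDB axiom, the unlabelled sides agree by Proposition 5. Every tensor factor on either side carries the restriction of one and the same labelling. Hence $\mathbf D(A)$ is a non-degenerate CTDB.

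Define a monoid morphism $\varepsilon:\mathbf D(A)\to A$ by
$$\varepsilon(I,\lambda)=\prod_{R\in\kappa(I)}\lambda(\hat0_R).$$
For $\sigma\in E(I_R)$, the element $I_R/\sigma$ is connected, and its partition into singletons is $\sigma$. Therefore
$$\lambda(\sigma)=\varepsilon(I_R/\sigma,\lambda).\tag{4}$$

### Proof of Theorem B

**Part 2, existence.** Let $B$ be a non-degenerate CTDB and $f:B\to A$ a monoid morphism. By Proposition 6, $B$ is quasi-cocommutative. Write $\delta_\pi(b)=b/\pi\otimes b|\pi$ for $\pi\in E(b)$. Using Lemma 4, define
$$\Psi(b)=(\operatorname{sk}(b),\lambda_b),\qquad\lambda_b(\sigma)=f(b_R/\sigma)\quad\text{for }\sigma\in E(b_R).$$

The map $\operatorname{sk}$ preserves products and $\Delta$ by Lemma 1. It preserves $\delta$ and $\eta$ by Proposition 6. It remains to check the labels.

Each label depends only on $\sigma$ and on the indecomposable minor $b_R$. So the labels are compatible with products, with minors, and with $b\mapsto b|\pi$.

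By (C4) and Step 4 above, an indecomposable minor of $b/\pi$ on $R$ equals $b_R/\pi_R$. By (C1), $(b_R/\pi_R)/\sigma=b_R/\sigma$ whenever the left side is defined. Thus $\lambda_{b/\pi}$ is the restriction of $\lambda_b$, and $\Psi$ is a CTDB morphism.

Since $b_R/\hat0_R=b_R$ by (C5), we have
$$\varepsilon\Psi(b)=\prod_{R\in\kappa(b)}f(b_R)=f(b).$$

**Part 2, uniqueness.** Let $\Psi':B\to\mathbf D(A)$ be a CTDB morphism with $\varepsilon\Psi'=f$. It preserves $\eta$, so it is nonzero on elements of degree one. Applying $\Delta_F$ for a suitable linear $F$ shows that it is nonzero on every element.

Write $\Psi'(b)=(I,\lambda)$. By Step 2 of Proposition 6,
$$I\text{ is connected}\iff\delta_{\{X\}}\Psi'(b)\ne0\iff\delta_{\{X\}}(b)\neq0\iff b\text{ is indecomposable}.$$
Lemma 1 gives $I=\operatorname{sk}(b)$. Since $\Psi'$ commutes with $\Delta$ and $\delta$, we have $\Psi'(b_R/\sigma)=(I_R/\sigma,\lambda)$. Then (4) gives $\lambda(\sigma)=f(b_R/\sigma)$, so $\Psi'=\Psi$.

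**Part 1.** Take $A[X]=\emptyset$ for $X\ne\emptyset$. There is then exactly one morphism $f$ and exactly one labelling, so $\mathbf D(A)=\mathbf D$.

**Part 3.** We use two results of Foissy [F, Propositions 4.1.15, 4.1.16]:

- If $B$ is regular, setting its degenerate elements to zero gives a quotient that is a non-degenerate CTDB.
- If $B$ is not regular, it has a primitive element $b$ of degree at least two with $\eta(b)=1$.

Every morphism to $\mathbf D$ kills degenerate elements, because $\mathbf D$ is non-degenerate. In the regular case it therefore factors through the quotient, and Part 1 gives existence and uniqueness. In the non-regular case it would kill $b$ while preserving $\eta(b)=1$, which is impossible. ∎

### Proof of Theorem C

For (1)⇒(3), existence is Proposition 5. Uniqueness follows from Proposition 6, since $\operatorname{sk}$ is the identity on $\mathbf D$. The implication (3)⇒(2) is trivial, and (2)⇒(1) is Proposition 6.

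For (4)⇒(1), note that by equation (1) a sub-CTB contains the factors of each of its elements. So indecomposability in the sub-CTB agrees with indecomposability in the ambient CTB, and quasi-cocommutativity is inherited.

For (1)⇒(4), let $B$ be non-degenerate and quasi-cocommutative. It is a commutative combinatorial monoid, so we may take $A=B$. Define
$$j:B\to\mathbf D(B),\qquad j(b)=(\operatorname{sk}(b),\lambda),$$
where $\lambda(\hat0_R)=b_R$ and all other labels are $0$. The labels depend only on the indecomposable minors, so $j$ is a CTB morphism. It is an embedding because $\varepsilon j=\mathrm{id}$. ∎

### Consequences and examples

**Corollary 7.** Let $B$ be a non-degenerate CTB on which $\operatorname{sk}$ is injective. Then $B$ has at most one double structure. It has one if and only if it is quasi-cocommutative and $\operatorname{sk}(B)$ is closed under $I\mapsto I/\pi$ for $\pi\in E(I)$.

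*Proof.* Necessity and uniqueness follow from Proposition 6. Conversely, the conditions make $\operatorname{sk}(B)\cong B$ a sub-CTDB of $\mathbf D$. ∎

*The embedding in Theorem C is needed.* The skeleton of a graph consists of the compositions whose blocks induce connected subgraphs, and it determines the graph. Triangle-free graphs form a non-degenerate quasi-cocommutative CTB. Contracting one edge in the skeleton of a 4-cycle gives the skeleton of a triangle. By Corollary 7, this CTB has no double structure of its own.

*Building sets.* A building set is a family of nonempty subsets that contains the singletons and is closed under unions of intersecting members. Building sets form a non-degenerate CTDB, and the restriction to $R$ is indecomposable exactly when $R$ belongs to the family [F, Lemma 7.2.6, Theorem 7.2.7]. The skeleton therefore consists of the compositions with all blocks in the family. So the terminal cocommutative object embeds in $\mathbf D$.

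*A further element.* The set
$$\{123,\ 12|3,\ 1|23,\ 23|1,\ 2|13,\ 1|2|3,\ 2|3|1\}$$
lies in $\mathbf D[3]$. Its linear members are not the set of linear extensions of any poset. Hence it comes neither from a poset nor from a building set.

## 7. Proof of Theorem D

Let $|X|=n\ge1$. An *arc* is a pair $S\subsetneq T$ of subsets of $X$, directed from $S$ to $T$. There are $3^n-2^n$ arcs, and compositions are the directed paths from $\emptyset$ to $X$.

Call a nonempty set of arcs *trim* if each $S\neq\emptyset,X$ has an incoming arc exactly when it has an outgoing arc. In a trim set every arc extends to a path from $\emptyset$ to $X$, and the set of these paths satisfies the exchange condition.

Conversely, the arcs used by $I\in\mathbf{Exch}[X]$ form a trim set. Splicing one arc at a time shows that every path from $\emptyset$ to $X$ along them belongs to $I$. Thus $\mathbf{Exch}[X]$ is in bijection with the trim sets.

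### Part 1

For $n=4$, the exchange condition is nontrivial only at the six subsets of size two. The compositions through such a subset form a $3\times3$ array, and the six arrays are disjoint. In each array we must choose a possibly empty rectangle, which can be done in $1+7^2=50$ ways. The other $75-54=21$ compositions are unconstrained. Excluding the empty family leaves $2^{21}50^6-1$.

For the asymptotic formula, choose a uniformly random set of arcs. A given $k$-set has no incoming arc with probability $2^{1-2^k}$.

Let $\mathcal G$ be the event that every $S$ with $1\le|S|\le n/2$ has an incoming arc and every $S$ with $n/2\le|S|<n$ has an outgoing arc. These requirements concern pairwise disjoint sets of arcs, so
$$\Pr(\mathcal G)=p_n^2,\qquad p_n=\prod_{1\le k\le n/2}\bigl(1-2^{1-2^k}\bigr)^{\binom nk}.$$

Let $\mathcal B$ be the event that some set of size at least $n/2$ has no incoming arc, or some set of size at most $n/2$ has no outgoing arc. Outside $\mathcal B$, being trim is equivalent to $\mathcal G$. The union bound gives
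$$|\Pr(\text{trim})-p_n^2|\le\Pr(\mathcal B)\le2^{\,n+2-2^{n/2}}.$$

Since $-\log_2(1-q)\le2q$ for $0\le q\le\frac12$,
$$-\log_2p_n\le4\sum_{1\le k\le n/2}\binom nk2^{-2^k}\le4n^{1+\log_2n}.$$
Indeed, a summand is at most $1$ if $2^k\ge n$, and at most $n^{\log_2n}$ otherwise. Hence $\Pr(\mathcal B)=o(p_n^2)$, which proves the formula.

### Part 2

For $n\ge4$, take the singletons, any family of $\lfloor n/2\rfloor$-subsets, and all larger subsets. This is a building set. Hence $\log_2|\mathbf D[n]|\ge\binom n{\lfloor n/2\rfloor}$.

For the upper bound, we attach a record to each $I\in\mathbf D[X]$. First record $\kappa(I)$. Then, for each connected minor $I_R$ with $|R|\ge2$ and each $x\in R$, consider
$$\Delta_{\{x\},R\setminus\{x\}}(I_R)\quad\text{and}\quad\Delta_{R\setminus\{x\},\{x\}}(I_R).$$
For each of these, record either that it vanishes or the partition $\kappa$ of its factor on $R\setminus\{x\}$. There are at most $(n^n+2)^{1+2n2^n}$ possible records.

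We show by induction on $|R|$ that the record determines $I_R$. The case $|R|=1$ is trivial. Otherwise the record and the smaller connected minors determine the displayed coproducts. These give all members of $I_R$ that begin or end with a singleton.

By (S2) and exchange, every arc of $I_R$ other than $(\emptyset,R)$ lies on such a member. The arc $(\emptyset,R)$ is present because $I_R$ is connected. So $I_R$ is determined, and hence so is $I=\prod_{R\in\kappa(I)}I_R$. It follows that $\log_2|\mathbf D[n]|=O(2^nn^2\log n)$.

### Part 3

Since $0\le a_k(I)\le k^n$, we have $|\mathcal P(n)|\le2^n(n!)^n$. Thus
$$\ln|\mathcal P(n)|\le n^2\ln n-n^2+O(n\log n).$$
It remains to bound $|\mathcal P_\pm(n)|$ from below.

**Construction.** Let $n$ be large, $m=\lceil2\log_2n\rceil$ and $N=n-2m$. Write $X=Y\sqcup U$ with $|Y|=N$ and $|U|=2m$. Since $\binom{2m}m\ge n^2$, we can choose distinct $m$-subsets $U_{k,j}\subset U$ for $1\le j\le k\le N$.

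For each $k\le N$, choose $0=s_0<\dots<s_k=N$ so as to maximize
$$M_k=c_1\cdots c_k,\qquad c_i=\binom{N-s_{i-1}}{s_i-s_{i-1}}.$$
There are at least $k!\,k^{N-k}$ compositions of $Y$ with $k$ blocks, and at most $2^N$ choices of block sizes. Hence $M_k\ge(k/2e)^N$.

Fix a chain $Y_0\subset\dots\subset Y_k=Y$ with $|Y_i|=s_i$. For each $j$, fix an ordering of the $c_j$ subsets of $Y$ of size $s_j$ that contain $Y_{j-1}$. Every integer $0\le t_k<M_k$ has a mixed-radix expansion
$$t_k=\sum_{j=1}^k d_j\,c_{j+1}\cdots c_k,\qquad0\le d_j<c_j.$$

Let $J_{k,j}$ consist of the compositions of $Y$ given by chains $S_0\subset\dots\subset S_k$ such that:

- $|S_i|=s_i$ for all $i$;
- $S_i=Y_i$ for $i<j$;
- $S_j$ is among the first $d_j$ sets in the fixed ordering.

Then $\sum_j|J_{k,j}|=t_k$. For $t=(t_1,\dots,t_N)\ne0$, put
$$I_0=\bigcup_{k,j}\{(U_{k,j},\,F,\,U\setminus U_{k,j}):F\in J_{k,j}\}.$$
Let $I_+$ and $I_-$ be the sets of all refinements and all coarsenings of members of $I_0$.

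Each member of $I_\pm$ other than $(X)$ comes from a unique index $(k,j)$. Indeed, it passes through a set $S$ with $|S\cap U|=m$, and any such set satisfies $S\cap U=U_{k,j}$.

**Exchange condition.** A composition of $Y$ refines a member of $J_{k,j}$ exactly when it passes through an allowed set of each size $s_i$. Splicing two compositions at a common set preserves this property.

Now splice the head of one member of $I_+$ to the tail of another at a common set $S$. There are three cases.

- If $|S\cap U|=m$, both members have the same index, and the preceding remark shows that the splice lies in $I_+$.
- If $|S\cap U|<m$, the splice differs from the second member only inside its initial part $U_{k,j}$, so it lies in $I_+$.
- If $|S\cap U|>m$, the splice differs from the first member only inside its final part $U\setminus U_{k,j}$, so it lies in $I_+$.

Thus $I_+\in\mathbf{Exch}_+[X]$. The argument of the first case also shows that $I_0$ satisfies the exchange condition. A splice of two coarsenings coarsens the corresponding splice in $I_0$. Hence $I_-\in\mathbf{Exch}_-[X]$.

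**Counting.** The members of $I_0$ with index $(k,j)$ have $k+2$ blocks. Therefore
$$a_{k+2}(I_+)=t_k+(\text{a function of }t_1,\dots,t_{k-1}),$$
$$a_{k+2}(I_-)=t_k+(\text{a function of }t_{k+1},\dots,t_N).$$
Both maps $t\mapsto\Phi(I_\pm)$ are consequently injective, and
$$|\mathcal P_\pm(n)|+1\ \ge\ \prod_{k=1}^NM_k\ \ge\ \frac{(N!)^N}{(2e)^{N^2}}\ \ge\ \Bigl(\frac N{2e^2}\Bigr)^{N^2}.$$
Since $N=n-O(\log n)$, this gives $\ln|\mathcal P_\pm(n)|\ge n^2\ln n-O(n^2)$. ∎
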